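\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bbC{{\mathbb C}}
\def\bbQ{{\mathbb Q}}
\def\bbK{{\mathbb K}}
\def\ot{\otimes}
\def\oH{\mathring H}
\def\oX{\mathring X}
\def\oD{\mathring\Delta}
\def\LL{{\mathcal L}}
\def\dd{{\mathfrak d}}
\def\db{\bar\partial}
\def\FF{{\sf F}}
\def\bF{\bar{\sf F}}
\def\dR{\Omega^*_{dR}}
\def\Kriz{K\v r\'\i\v z}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\title[Short proofs for two models of configuration spaces]
{Short proofs for two multiplicative models of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

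\begin{document}

\begin{abstract}
B.~Berceanu, M.~Markl and \c S.~Papadima proved that the \Kriz\ model
$E_n(H)$ is quasi-isomorphic to a small quotient, $J_n(H)$. Using this
and Morgan's theory, they obtained a model $E_n(\oH)$ for the
$n$-configurations in a $1$-connected smooth compact complex variety
with one point removed.

We give short and mutually independent proofs of both theorems. The
first is a one-step induction on $n$. For the second, we resolve the de
Rham algebra of the configuration space by bicomplexes satisfying the
$\partial\db$-lemma, so that the classical formality argument for
K\"ahler manifolds produces the model. This works for every smooth
variety with pure cohomology, simply connected or not.
\end{abstract}

\maketitle

\section{\bf Introduction and the main results}
\label{intro}

For a manifold $Y$, let
\[
F(Y,n):=\{(y_1,\dots,y_n)\in Y^n;\ y_i\neq y_j \mbox{ for } i\neq j\}
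\]
be its $n$-th {\em ordered configuration space}. For the plane, the
cohomology ring of this space was found by Arnold~\cite{Ar}. For an
oriented manifold, Cohen--Taylor~\cite{CT} and Totaro~\cite{T} approached
it through the Leray spectral sequence of the inclusion into $Y^n$. The
first nontrivial page is an explicit differential graded algebra (DGA).
Building on work of Morgan~\cite{M} and Fulton--MacPherson~\cite{FM},
\Kriz~\cite{K} showed that this DGA carries the whole rational homotopy
type of $F(Y,n)$ when $Y$ is a smooth compact complex variety.

Berceanu, Markl and Papadima~\cite{BMP} found a smaller model in the
compact case, and a model for punctured varieties. The purpose of this
paper is to give simpler proofs of these two results. We first recall
the algebras involved.

Fix a field $\bbK$ and an integer $m\geq1$. Let $A$ be a unital graded
commutative $\bbK$-algebra. Let $\nabla\in A\ot A$ be a graded symmetric
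element of degree $2m$ such that $(x\ot1)\nabla=(1\ot x)\nabla$ for all
$x\in A$. We write $\iota_i(x)$ and $\nabla_{ij}$ for the elements of
$A^{\ot n}$ obtained by placing $x$ in slot $i$, and $\nabla$ in slots
$i$ and $j$.

\begin{definition}
\label{def:E}
The DGA $E_n(A,\nabla)$ is obtained from $A^{\ot n}$ by adjoining
exterior generators $G_{ij}$ of degree $2m-1$, for $n\geq i>j\geq1$,
subject to
\begin{align}
\label{arnold}
G_{ij}G_{ik}&=G_{jk}(G_{ik}-G_{ij}) &&(i>j>k),\\
\label{slide}
\iota_i(x)G_{ij}&=\iota_j(x)G_{ij} &&(x\in A).
\end{align}
Its differential vanishes on $A^{\ot n}$, and $dG_{ij}=\nabla_{ij}$.
\end{definition}

Let $H$ be a (connected) Poincar\'e duality algebra of dimension $2m$
over $\bbK$, with orientation class $\omega$. Take a homogeneous basis
$\{h_\alpha\}$ containing $1$, and the dual basis $\{h_\alpha^*\}$, so
that $1^*=\omega$. Put
\[
\Delta:=\sum_\alpha(-1)^{\deg h_\alpha}h_\alpha\ot h_\alpha^*
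\qquad\mbox{and}\qquad E_n(H):=E_n(H,\Delta).
\]

\begin{theorem}[Fulton--MacPherson~\cite{FM}, \Kriz~\cite{K}]
\label{thm:kriz}
If $X$ is a smooth compact complex algebraic variety and
$H=H^*(X;\bbQ)$, then $E_n(H)$ is a rational model of $F(X,n)$.
\end{theorem}

\begin{definition}
\label{def:J}
The {\em $J$-model\/} $J_n(H)$ is the quotient of $E_n(H)$ by the ideal
generated by $G_{i1}$ and $dG_{i1}=\Delta_{i1}$, for $2\leq i\leq n$. The
{\em punctured model\/} is $E_n(\oH):=E_n(\oH,\oD)$, where
$\oH:=H/\bbK\omega$ and $\oD$ is the image of $\Delta$.
\end{definition}

In $J_n(H)$, the relations~(\ref{arnold}) and~(\ref{slide}) that involve
the index $1$ become vacuous. What remains is the presentation given
in~\cite[Definition~3]{BMP}. The first result we prove
is~\cite[Theorem~4]{BMP}.

\begin{theorem}
\label{main}
For every even-dimensional Poincar\'e duality algebra $H$ over any field,
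the projection $\Psi:E_n(H)\to J_n(H)$ is a quasi-isomorphism. Hence, in
the situation of Theorem~\ref{thm:kriz}, $J_n(H)$ is a rational model of
$F(X,n)$.
\end{theorem}

The argument in~\cite{BMP} uses two nested bicomplexes and an additive
decomposition of $J_n(H)$. Ours, in Section~\ref{sec:J}, shows directly
that $\Ker\Psi$ is acyclic, and yields that decomposition as a
by-product. As in~\cite{BMP}, Theorem~\ref{thm:kriz} serves to pass from
the first sentence of Theorem~\ref{main} to the second. We use it
nowhere else.

Varieties will be connected and of positive dimension. A {\em
$\bbC$-model\/} of a manifold is a DGA joined by quasi-isomorphisms to its
algebra $\dR$ of complex-valued smooth forms.

\begin{theorem}
\label{thm:pure}
Let $Y$ be a smooth complex algebraic variety such that, for every $k$,
the mixed Hodge structure on $H^k(Y)$ is pure of weight $k$. Let
$A=H^*(Y;\bbC)$, and let $\nabla\in A\ot A$ be the class of the diagonal.
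Then $E_n(A,\nabla)$ is a $\bbC$-model of $F(Y,n)$.
\end{theorem}

For compact $Y$, this is Theorem~\ref{thm:kriz} over $\bbC$. It also
contains the second main result of~\cite{BMP}, which is stated there as
Theorem~7, for $1$-connected $X$.

\begin{corollary}
\label{cor:punct}
Let $X$ be a smooth compact complex algebraic variety,
$\oX=X\setminus\{{\rm pt}\}$ and $H=H^*(X;\bbC)$. Then $E_n(\oH)$ is a
$\bbC$-model of $F(\oX,n)$.
\end{corollary}

The original proof models the projection $F(X,n+1)\to X$ and then passes
to its fiber. It needs the Fulton--MacPherson compactification, \Kriz's
quasi-isomorphism, the naturality of Morgan's bigraded minimal models,
and Eilenberg--Moore theory. Three later methods are relevant.
Campos, Idrissi, Lambrechts and Willwacher~\cite{CILW} treat manifolds
with boundary by means of graph complexes and configuration space
integrals. Zakharov~\cite{Z} obtains rational models for complements of
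arrangements in smooth compact varieties, with no assumption on $\pi_1$;
the space $F(\oX,n)$ is such a complement. He builds a mixed Hodge
diagram of algebras on a Mayer--Vietoris resolution, and applies the
splitting theorem of Cirici and Horel~\cite{CH1}. Recently, Cirici and
Horel~\cite{CH2} gave another proof of Theorem~\ref{thm:kriz}, which also
covers many other arrangements, by splitting \'etale cochain algebras
according to Frobenius weights.

Apart from the method of graph complexes, all these proofs rest on a
theorem which splits the weight filtration of a DGA up to homotopy. Our
proof needs no such theorem, and no minimal models. It is a chain of
explicit DGA maps
\begin{equation}
\label{chain}
\dR(F(Y,n))\longleftarrow B\longleftarrow \Ker\partial
\longrightarrow C\longrightarrow E_n(A,\nabla),
\end{equation}
whose two middle arrows are the inclusion and the projection used by
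Deligne, Griffiths, Morgan and Sullivan~\cite{DGMS} to prove that compact
K\"ahler manifolds are formal. The Hodge theory we quote is listed in
\S\ref{subsec:log}. It concerns only complexes of vector spaces and their
cohomology.

The closest earlier work is~\cite{Z}. The algebra $C$ and the idea of a
multiplicative Mayer--Vietoris resolution are found there; compare
also~\cite{BG,Y}. What we add is the observation that the resolution can
be made of bicomplexes satisfying the $\partial\db$-lemma. For this we
combine the logarithmic forms of Burgos~\cite{Bu} with a bigraded
interval, of the kind used by Stelzig~\cite{St}. Cones of logarithmic
forms are a standard tool for cohomology with supports in Arakelov
theory~\cite{BF}. The last arrow in~(\ref{chain}) is a form of the
broken circuit argument for Orlik--Solomon algebras~\cite{OS}; a
similar comparison occurs in~\cite{FT}.

\section{\bf Graphs and hints for computations}
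\label{sec:graphs}

Abbreviate $E_n(A,\nabla)$ to $E_n$. Let $\Gamma$ be the set of
two-element subsets of $\{1,\dots,n\}$, ordered in some way. We regard a
subset $I\subset\Gamma$ as a graph on $n$ vertices, and write $G_I$ for
the ordered product of the generators $G_a$, $a\in I$.

Let $\dd_I\subset A^{\ot n}$ be the ideal generated by the elements
$\iota_i(x)-\iota_j(x)$, with $\{i,j\}\in I$ and $x\in A$. It depends only
on the partition of the vertices into the components of $I$, and
$A^{\ot n}/\dd_I$ is a tensor power of $A$ with one factor for each
component.

Call $I$ {\em monotone\/} if every vertex has at most one smaller
neighbor. A monotone graph is a forest, because the largest vertex of a
cycle has two smaller neighbors. We recall a well-known
decomposition~\cite[Proposition~2.1]{Bez}, with its derivation from
Arnold's basis.

\begin{proposition}
\label{basis}
As a graded vector space,
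\begin{equation}
\label{eq:basis}
E_n=\bigoplus_{I\ {\rm monotone}}(A^{\ot n}/\dd_I)\cdot G_I .
\end{equation}
In particular, $E_n$ is a free $E_{n-1}$-module:
\begin{equation}
\label{eq:free}
E_n=(E_{n-1}\ot A)\oplus\bigoplus_{j<n}E_{n-1}\cdot G_{nj}.
\end{equation}
\end{proposition}

\begin{proof}
By Arnold~\cite{Ar}, the exterior algebra on the $G_{ij}$
modulo~(\ref{arnold}) has the monotone monomials as a basis, already over
the integers. The three monomials in~(\ref{arnold}) have the same
components, so this algebra is a direct sum of subspaces $O_\pi$ indexed
by the partitions $\pi$ of the vertices. The ideal generated
by~(\ref{slide}) in $\bigoplus_\pi A^{\ot n}\ot O_\pi$ is
$\bigoplus_\pi\dd_\pi\ot O_\pi$, which gives~(\ref{eq:basis}). To
get~(\ref{eq:free}), note that the vertex $n$ of a monotone graph is
either isolated or joined to a single $j<n$.
\end{proof}

Let $\Lambda$ be the exterior algebra on generators $e_a$, $a\in\Gamma$,
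of degree $-1$. Let $\delta$ be its derivation with $\delta e_a=1$, and
let $\gamma:\Lambda\to E_n$ be the ring map with $\gamma(e_a)=G_a$.

\begin{lemma}
\label{cycles}
If $I$ contains a cycle, then $\gamma(e_I)=\gamma(\delta e_I)=0$.
\end{lemma}

\begin{proof}
Relation~(\ref{arnold}) says that $\gamma$ kills the elements
$\delta(e_{ij}e_{ik}e_{jk})$. These generate a $\delta$-stable ideal
$\mathfrak a$, so it is enough to show that $e_I\in\mathfrak a$ when $I$
is a cycle. For a triangle, $e_I=\pm e_{ij}\,\delta e_I$. In a longer
cycle, let $i$ be the largest vertex and $j>k$ its neighbors. Modulo
$\mathfrak a$ we may replace $e_{ij}e_{ik}$ by $e_{jk}(e_{ik}-e_{ij})$.
Both resulting monomials contain the shorter cycle which bypasses $i$,
and we conclude by induction.
\end{proof}

\begin{example}
For $n=3$, only the triangle and the graph with edges $\{3,1\}$,
$\{3,2\}$ fail to be monotone. So $E_3$ consists of $A^{\ot3}$, three
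copies of $A^{\ot2}$ and two copies of $A$. By Corollary~\ref{cor:punct},
taking $A=\oH$ gives a model for three points on a once-punctured compact
Riemann surface of any genus $g$. Here $A=\bbC\oplus\bbC^{2g}$, and all
products of elements of positive degree in $A$ vanish.
\end{example}

\section{\bf The proof for the $J$-model}
\label{sec:J}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $E_n=E_n(H)$, $J_n=J_n(H)$ and $N_n=\Ker\Psi$. We prove by
induction that $N_n$ is acyclic, starting from $N_1=0$. Let $L\subset N_n$
be the ideal of $E_n$ generated by $N_{n-1}$. By~(\ref{eq:free}),
\[
L=(N_{n-1}\ot H)\oplus\bigoplus_{j<n}N_{n-1}\cdot G_{nj}.
\]
The first summand is a subcomplex, and the quotient by it is a sum of
shifted copies of $N_{n-1}$. Hence $L$ is acyclic, and it remains to treat
$N_n/L$.

The DGA $E_n/L$ is a free $J_{n-1}$-module on the elements
$\iota_n(h_\alpha^*)$ and $G_{nj}$. Its ideal $N_n/L$ is generated by
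$G:=G_{n1}$ and $dG$. In $E_n/L$ we have
\[
\iota_n(h)G=\iota_1(h)G,\qquad G^2=0,\qquad
G_{nj}G=G_{j1}(G-G_{nj})=0\quad(1<j<n).
\]
So every multiple of $G$ lies in $J_{n-1}G$. Since
$x\,dG=\pm\bigl(d(xG)-(dx)G\bigr)$, it follows that
\[
N_n/L=J_{n-1}\,G+J_{n-1}\,dG .
\]
Now $G$ is one of the basis elements, and $dG=\Delta_{n1}$ contains
another one, $\iota_n(\omega)$, with coefficient $1$. Thus $G$ and $dG$
are linearly independent over $J_{n-1}$. Therefore $N_n/L$ is the tensor
product of $J_{n-1}$ with the acyclic complex $\bbK G\to\bbK\,dG$, and is
itself acyclic.
\end{proof}

\begin{remark}
The proof shows that $J_n$ is a free $J_{n-1}$-module on the
$\iota_n(h_\alpha^*)$ with $h_\alpha^*\neq\omega$ and the $G_{nj}$ with
$1<j<n$. Iterating gives the additive description of $J_n$ found
in~\cite[Propositions~10 and~11]{BMP}. Adding one point at a time is the
algebraic counterpart of the Fadell--Neuwirth fibration. It is used
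in~\cite{BMP} too, for an auxiliary complex.
\end{remark}

\section{\bf Configuration spaces of pure and punctured varieties}
\label{sec:pure}

Let $Y$, $A$ and $\nabla$ be as in Theorem~\ref{thm:pure}, with
$m=\dim_{\bbC}Y$. All coefficients are now complex. Put $M:=Y^n$. For
$a=\{i,j\}$, let $Z_a\subset M$ be the diagonal $y_i=y_j$. For
$I,S\subset\Gamma$, set
\[
Z_I:=\bigcap_{a\in I}Z_a,\qquad
U_S:=M\setminus\bigcup_{a\in S}Z_a,\qquad U:=U_\Gamma=F(Y,n),
\]
so that $Z_\emptyset=U_\emptyset=M$.

Each $Z_I$ is a power of $Y$, and the restriction map
$H^*(M)\to H^*(Z_I)$ is the projection $A^{\ot n}\to A^{\ot n}/\dd_I$.
Hence the cohomology with supports in $Z_I$ is
\begin{equation}
\label{thom}
H^*_{Z_I}(M):=H^*(M,M\setminus Z_I)=(A^{\ot n}/\dd_I)\cdot u_I,
\end{equation}
where $u_I$ is the Thom class of the complex submanifold $Z_I$. The image
of $u_a$ in $H^*(M)$ is $\nabla_a$. If $I$ is a forest, then the $Z_a$,
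$a\in I$, meet transversally, and $u_I=\prod_{a\in I}u_a$.

\subsection{Logarithmic forms}
\label{subsec:log}

Let $V$ be a smooth variety, and $\bar V$ a smooth compactification whose
boundary is a normal crossing divisor, given locally by
$z_1\cdots z_r=0$. Let $\LL(V)\subset\dR(V)$ consist of the forms which,
locally on $\bar V$, are polynomials in $\log|z_i|$, $dz_i/z_i$ and
$d\bar z_i/\bar z_i$ whose coefficients are smooth forms on $\bar V$. This
is a bigraded subalgebra, stable under $\partial$, $\db$ and conjugation.

In any bicomplex, $\FF^p$ denotes the sum of the components of first
degree $\geq p$, and $\bF^q$ the sum of those of second degree $\geq q$.
The differential $d=\partial+\db$ is {\em strict\/} for $\FF$ if
$\FF^p\cap\im d=d\FF^p$ for all $p$. We quote three facts.

\begin{itemize}
\item[(H1)]
The inclusion $\LL(V)\subset\dR(V)$ is a quasi-isomorphism. With $\FF$
and its weight filtration, $\LL(V)$ is a real mixed Hodge complex. It is
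functorial in $(\bar V,V)$, and induces Deligne's mixed Hodge structure on
$H^*(V)$. See~\cite{Bu}, or the summary in~\cite[\S3.1]{BT}.

\item[(H2)]
The cohomology of a mixed Hodge complex carries a functorial mixed Hodge
structure, and the differential is strict for $\FF$. The cone of a
morphism of mixed Hodge complexes is a mixed Hodge complex, with $\FF$
taken summand by summand. See~\cite[\S8.1]{D} or~\cite[Chapter~3]{PS}.

\item[(H3)]
If $Z$ is a smooth closed subvariety of codimension $c$ in a smooth
variety $M$, then the Thom isomorphism $H^{k-2c}(Z)(-c)\cong H^k_Z(M)$
respects the mixed Hodge structures. See~\cite{Fu}
or~\cite[Chapter~6]{PS}.
\end{itemize}

We apply this to the finitely many open sets $U_S$ and $M\setminus Z_I$,
$I\neq\emptyset$. Choose their compactifications so that every inclusion
$V\subset V'$ extends to a map $\bar V\to\bar V'$. To do so, treat the
larger sets first, and apply Hironaka's theorem to the closure of $V$ in
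the product of any compactification of $V$ with the $\bar V'$ already
chosen. Then all the $\LL(V)$ are subalgebras of $\LL(U)$, and
$\LL(V')\subset\LL(V)$ whenever $V\subset V'$.

The sets $U_a$, $a\in I$, cover $M\setminus Z_I$. Consider the
\v Cech--de~Rham complex
\[
T_I:=\bigoplus_{S\subset I}\LL(U_S)[-|S|],
\]
filtered by $\FF$ summand by summand.

\begin{lemma}
\label{lem:T}
The differential of $T_I$ is strict for $\FF$. Moreover,
$H^k(T_I)=H^k_{Z_I}(M)$, and this space is the direct sum of $\FF^p$ and
$\bF^q$ whenever $p+q=k+1$.
\end{lemma}

\begin{proof}
Being an iterated cone, $T_I$ is a mixed Hodge complex, so its
differential is strict. For $I\neq\emptyset$, restriction of forms defines
a morphism of mixed Hodge complexes
\[
{\rm Cone}\bigl(\LL(M)\to\LL(M\setminus Z_I)\bigr)[-1]\longrightarrow T_I,
\]
which is a quasi-isomorphism by Mayer--Vietoris. So
$H^k(T_I)=H^k_{Z_I}(M)$ as mixed Hodge structures; for $I=\emptyset$ this
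is~(H1). By~(H3), the K\"unneth formula and the hypothesis on $Y$, this
structure is pure of weight $k$. That is the last assertion.
\end{proof}

\subsection{A resolution by forms with supports}
\label{subsec:res}

Let $P$ be the free graded commutative algebra on $t$, $\partial t$,
$\db t$ and $\partial\db t$, of bidegrees $(0,0)$, $(1,0)$, $(0,1)$ and
$(1,1)$. It has the evident anticommuting differentials $\partial$ and
$\db$, and a conjugation which fixes $t$ and exchanges them. Setting $t=0$
or $t=1$, and the other generators equal to zero, gives two maps
$P\to\bbC$. Let $P_0$ be the kernel of the first, and $P_{01}$ the
intersection of the two kernels.

The generators span a $\db$-acyclic complex, so $P_0$ is $\db$-acyclic.
Since $P_0/P_{01}$ is spanned by $t$, we get
\begin{equation}
\label{eq:P}
H(P_0,\db)=0,\qquad H(P_{01},\db)=\bbC\cdot\db t .
\end{equation}

Take one copy of $P$, with variable $t_a$, for each $a\in\Gamma$. Let
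$R\subset\LL(U)\ot P^{\ot\Gamma}$ consist of the elements $\alpha$ with
the following property: for every $S\subset\Gamma$, setting $t_a=0$ in
$\alpha$ for all $a\notin S$ gives an element with coefficients in
$\LL(U_S)$. One may think of $R$ as an algebra of forms on
\[
\{(y,t)\in M\times[0,1]^\Gamma;\ t_a=0\mbox{ if }y\in Z_a\}.
\]
Put
\[
K_I:=\{\alpha\in R;\ \alpha|_{t_a=1}=0\mbox{ for each }a\in I\}.
\]
Then $R=K_\emptyset$ is a bigraded algebra. Each $K_I$ is stable under
$\partial$, $\db$ and conjugation, and $K_IK_{I'}\subset K_{I\cup I'}$.

These spaces are easy to write down, using
$P=\bbC t\oplus P_{01}\oplus\bbC(1-t)$. For $S'\subset S\subset\Gamma$,
let $P(S',S)\subset P^{\ot\Gamma}$ be the tensor product whose $a$-th
factor is $\bbC t$ for $a\in S'$, is $P_{01}$ for $a\in S\setminus S'$,
and is $\bbC(1-t)$ for $a\notin S$. Directly from the definitions,
\begin{equation}
\label{words}
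K_I=\bigoplus_{S'\subset S,\ S'\cap I=\emptyset}\LL(U_S)\ot P(S',S).
\end{equation}
We regard $T_I$ as a subcomplex of $(K_I,d)$, by multiplying its summand
$\LL(U_S)$ by
\[
\prod_{a\in S}dt_a\prod_{a\in I\setminus S}(1-t_a).
\]

\begin{lemma}
\label{lem:K}
The inclusion $T_I\subset K_I$ is a filtered quasi-isomorphism for $\FF$
and for $\bF$. Under the resulting identifications
$H^*(K_I,d)=H^*_{Z_I}(M)$, the inclusions $K_I\subset K_{I\setminus a}$
induce the maps which enlarge supports. For disjoint $I$ and $I'$, the
product $K_I\ot K_{I'}\to K_{I\cup I'}$ induces the cup product with
supports.
\end{lemma}

\begin{proof}
The terms of~(\ref{words}) with $|S|\geq k$ form a sub-bicomplex. The
graded pieces of this finite filtration are sums of the bicomplexes
\[
\LL(U_S)\ot P_{01}^{\ot(S\cap I)}\ot P_0^{\ot(S\setminus I)} .
\]
The corresponding piece of $T_I$ is $\LL(U_S)\prod_{a\in S}dt_a$ if
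$S\subset I$, and zero otherwise. On the graded complexes associated to
$\FF$, the differential $d$ becomes $\db$, and $dt_a$ becomes $\db t_a$.
So the claim for $\FF$ follows from~(\ref{eq:P}) and the K\"unneth
formula. The claim for $\bF$ follows by conjugation.

Setting $t_a=0$ is an endomorphism of $K_{I\setminus a}$. It fixes
$T_{I\setminus a}$ pointwise, so it induces the identity in cohomology. On
$T_I$ it is the natural projection $T_I\to T_{I\setminus a}$, which is the
map enlarging supports. Finally, for disjoint $I$ and $I'$ the product
restricts to $T_I\ot T_{I'}\to T_{I\cup I'}$, where it is the usual
\v Cech--de~Rham formula for the cup product with supports.
\end{proof}

With $(\Lambda,\delta)$ as in Section~\ref{sec:graphs}, define
\[
B:=\bigoplus_{I\subset\Gamma}K_I\cdot e_I\ \subset\ R\ot\Lambda .
\]
This is a subalgebra, stable under the three anticommuting differentials
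$\partial$, $\db$ and $\delta$. We make it a DGA with the differential
$d+\delta$. It has elements of negative degree; we discard them at the end
of the proof.

\begin{lemma}
\label{lem:res}
Setting all $t_a=1$ and all $e_a=0$ defines a quasi-isomorphism of DGA's
$\varepsilon:(B,d+\delta)\to(\LL(U),d)$.
\end{lemma}

\begin{proof}
The map $\varepsilon$ is multiplicative and commutes with $d$. Also
$\varepsilon\delta=0$, since $\varepsilon$ kills $K_I$ for
$I\neq\emptyset$. By~(\ref{words}), the complex $(B,\delta)$ is the direct
sum of the complexes
\[
\LL(U_S)\ot P(S',S)\ot\Lambda(e_a;\ a\notin S') .
\]
For $S'\neq\Gamma$, such a summand is acyclic and is killed by
$\varepsilon$. The remaining summand, $\LL(U)\prod_at_a$, maps
isomorphically onto $\LL(U)$. So $\varepsilon$ is onto, and its kernel is
$\delta$-acyclic. As $|I|$ takes finitely many values, the kernel is also
acyclic for $d+\delta$.
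\end{proof}

\subsection{Replacing forms by cohomology}
\label{subsec:ddbar}

The next lemma is an instance of the criterion in~\cite[\S5]{DGMS}. We
include the argument.

\begin{lemma}
\label{lem:ddbar}
In each $K_I$, one has
$\im\partial\cap\Ker\db=\im\partial\db=\im\db\cap\Ker\partial$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:K}, the conclusions of Lemma~\ref{lem:T} hold for $K_I$.
By conjugation, $d$ is strict for $\bF$ as well, and it suffices to prove
the first equality.

Let $x=\partial y$ have type $(p,q)$, with $y$ of type $(p-1,q)$, and
suppose that $\db x=0$. Then $x$ is a cocycle in $\FF^p$, cohomologous to
$-\db y\in\bF^{q+1}$. Since $\FF^p\cap\bF^{q+1}=0$ in $H^{p+q}(K_I)$, the
element $x$ is exact. By strictness, $x=dv=dw$ with $v\in\FF^p$ and
$w\in\bF^q$.

Next, $H^{p+q-1}(K_I)=\FF^p+\bF^q$. So, after changing $v$ and $w$ by
cocycles in $\FF^p$ and $\bF^q$, we may assume that $v-w=dc$. All
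components of $w$ have first degree less than $p$. Comparing the
components of first degree at least $p$, we find
\[
v=\partial c^{p-1,q-1}+d\Bigl(\sum_{r\geq p}c^{r,*}\Bigr).
\]
Hence $x=dv=\db\partial c^{p-1,q-1}$. The reverse inclusion is clear.
\end{proof}

\begin{example}
Let $Y=\bbC$, $n=2$, $I=\Gamma$ and $z=y_2-y_1$. The element
\[
\partial\db\bigl(t\log|z|^2\bigr)=
\partial\db t\cdot\log|z|^2-\db t\cdot\frac{dz}z
+\partial t\cdot\frac{d\bar z}{\bar z}
\]
lies in $K_I$, and represents a nonzero multiple of the Thom class. It is
closed and of pure type $(1,1)$. This shows why we use $P$ instead of the
ordinary polynomial forms on an interval.
\end{example}

Let $C$ be the DGA
\[
C:=H(B,d)=\bigoplus_{I\subset\Gamma}H^*_{Z_I}(M)\cdot e_I ,
\]
with the differential induced by $\delta$. Lemma~\ref{lem:K} describes its
product and differential.

\begin{proposition}
\label{prop:formal}
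Let $B':=\Ker(\partial:B\to B)$. There are quasi-isomorphisms of DGA's
\[
(B,d+\delta)\longleftarrow(B',d+\delta)\longrightarrow(C,\delta).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ddbar}, the complex $(\partial B,d)$ is acyclic, and $d$
induces zero on $H(B,\partial)=B'/\partial B$. The map $\partial$
identifies $(B/B',d)$ with $(\partial B,d)$, up to shift and sign. So the
inclusion and the projection
\[
(B,d)\longleftarrow(B',d)\longrightarrow(H(B,\partial),0)
\]
are quasi-isomorphisms. Both are multiplicative, commute with $\delta$,
and preserve the grading by $|I|$. They therefore identify
$(H(B,\partial),\delta)$ with $(C,\delta)$ as a DGA. Filtering by $|I|$
shows that they remain quasi-isomorphisms when $\delta$ is added to the
three differentials.
\end{proof}

\subsection{From graphs to $E$-models}
\label{subsec:E}

By~(\ref{thom}) and~(\ref{slide}), there is a well-defined linear map
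\[
\Phi:C\to E_n(A,\nabla),\qquad
\Phi(x\,u_Ie_I):=x\,G_I\quad(x\in A^{\ot n}).
\]
By Lemma~\ref{cycles}, it vanishes on the summands for which $I$ is not a
forest. On the other summands it preserves degrees.

\begin{proposition}
\label{prop:Phi}
The map $\Phi$ is a quasi-isomorphism of DGA's.
\end{proposition}

\begin{proof}
{\bf Step (1).} {\em $\Phi$ is a DGA map.} Consider the product of two
elements, in the summands indexed by $I$ and $I'$. If $I$ and $I'$ are
disjoint and their union is a forest, then $u_Iu_{I'}=u_{I\cup I'}$, so
$\Phi$ preserves the product. Otherwise, both the image of the product and
the product of the images vanish. Thus $\Phi$ is multiplicative.

We have $\delta(u_ae_a)=\nabla_a=dG_a$. By the Leibniz rule,
$\Phi\delta=d\Phi$ on the summands indexed by forests. Now let $I$ contain
a cycle, and consider the term of $\delta(u_Ie_I)$ in which the edge $a$
is deleted. If $I\setminus a$ is a forest, then $a$ lies on a cycle, so
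$Z_{I\setminus a}=Z_I$ and $u_{I\setminus a}=u_I$. Then $\Phi$ sends this
term to $G_{I\setminus a}$, with the sign that $e_{I\setminus a}$ has in
$\delta e_I$. If $I\setminus a$ is not a forest, the same is true, because
both are zero. Hence $\Phi\delta(u_Ie_I)=\gamma(\delta e_I)=0$, by
Lemma~\ref{cycles}.

\smallskip
{\bf Step (2).} {\em $\Phi$ is a quasi-isomorphism.} The summands indexed
by monotone graphs form a subcomplex $C'\subset C$. By~(\ref{eq:basis})
and~(\ref{thom}), $\Phi$ maps $C'$ isomorphically onto $E_n(A,\nabla)$.
So it is enough to show that $C/C'$ is acyclic.

For a graph $I$ which is not monotone, let $i$ be the largest vertex with
at least two smaller neighbors. Write $I=I^-\sqcup I^+$, where $I^-$
consists of the edges with both ends smaller than $i$. Deleting an edge of
$I^-$ changes neither $i$ nor $I^+$. Deleting an edge of $I^+$ either makes
the graph monotone, or lowers the pair $(i,|I^+|)$ in the lexicographic
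order. Filter $C/C'$ by this pair.

The associated graded complex is a direct sum of pieces. In each piece,
$i$ and $I^+$ are fixed, $I^-$ runs through all graphs on
$\{1,\dots,i-1\}$, and the differential deletes edges of $I^-$. Choose two
vertices $j,k<i$ joined to $i$ in $I^+$. Then $y_j=y_i=y_k$ on $Z_I$, so
$Z_I$ does not depend on whether $\{j,k\}$ belongs to $I^-$. Therefore
left multiplication by $e_{jk}$ is defined on the piece. It is a
contracting homotopy, since $\delta e_{jk}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
By~(H1), Lemma~\ref{lem:res}, and Propositions~\ref{prop:formal}
and~\ref{prop:Phi}, all the maps in~(\ref{chain}) are quasi-isomorphisms.
Composing them gives quasi-isomorphisms
\[
\dR(U)\longleftarrow B'\longrightarrow E_n(A,\nabla).
\]
It remains to remove the negative degrees of $B'$. Choose a complement $W$
to the coboundaries in $(B')^1$. Since $U$ is connected,
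$\bbC\oplus W\oplus(B')^{\geq2}$ is a non-negatively graded sub-DGA of
$B'$ with the same cohomology. Restrict both maps to it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:punct}]
The restriction map $H^*(X)\to H^*(\oX)$ is onto, with kernel
$\bbC\omega$. Hence $H^*(\oX)=\oH$, and $H^k(\oX)$ is pure of weight $k$,
being a quotient of $H^k(X)$. Changing $\omega$ by a scalar only rescales
the generators $G_{ij}$, so we may take $\omega$ to be the class of a
point. Then $\Delta$ is the class of the diagonal of
$X$~\cite[Theorem~11.11]{MS}, and its restriction $\oD$ is the class of
the diagonal of $\oX$. Now apply Theorem~\ref{thm:pure} to $Y=\oX$.
\end{proof}

\end{document}
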